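\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\Real{Re}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\sgn{sgn}

\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\fra{\mathfrak a}
\newcommand\frt{\mathfrak t}
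\newcommand\eps{\varepsilon}
\newcommand\M{\mathbf M}
\newcommand\sess{\sigma_{\rm ess}}
\newcommand\lae{\lambda_{\rm e}}
\newcommand\VM{{\rm(VM$^-$)}}
\newcommand{\defeq}{\mathrel{\mathop:}=}

\begin{document}

\title[A short proof of the triple variational principle]{A short proof of the triple
variational principle for self-adjoint operator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of M.~Langer and M.~Strauss which characterises, by
a triple variation, the eigenvalues of a norm resolvent continuous self-adjoint operator
function in a gap of the essential spectrum. In place of their spectral decomposition we
apply the intermediate value theorem to the min-max values of one bounded operator function
of Birman--Schwinger type. The argument also shows that their assumption of non-accumulation
of the eigenvalues always holds.
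\end{abstract}

\maketitle

\section{Introduction}

An eigenvalue problem with nonlinear dependence on the spectral parameter can often be
written as $T(\lambda)x=0$, where $\lambda$ runs through an interval $\Delta\subset\RR$
and each $T(\lambda)$ is a self-adjoint operator in a complex Hilbert space
$(\cH,\langle\cdot\,,\cdot\rangle)$. If this equation has a solution $x\ne0$, then
$\lambda$ is an \emph{eigenvalue} of the operator function $T$, with \emph{multiplicity}
$\dim\ker T(\lambda)$. One also writes
\begin{align*}
  \sigma(T) &\defeq \{\lambda\in\Delta: 0\in\sigma(T(\lambda))\}, \qquad
  \rho(T) \defeq \Delta\setminus\sigma(T), \\
  \sess(T) &\defeq \{\lambda\in\Delta: 0\in\sess(T(\lambda))\}.
\end{align*}
Thus $\lambda\notin\sess(T)$ means that $T(\lambda)$ has closed range and
finite-dimensional kernel.

Variational principles for such problems go back to Duffin \cite{Duffin}; see \cite{LV}
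for a survey. In them the zero $p(x)$ of $\lambda\mapsto\langle T(\lambda)x,x\rangle$
takes the place of the Rayleigh quotient. If the negative spectral subspace of
$T(\gamma)$ is finite-dimensional, the eigenvalues to the right of $\gamma$ are min-max
values of $p$ with a shifted index \cite{BEL,EL04}. Without this finiteness one varies,
in addition, over maximal non-negative subspaces. This device was introduced for
operators in Krein spaces by Phillips \cite{Phillips}, and Eschw\'e and H.~Langer
\cite{EL02} used it to obtain an inequality for bounded operator functions.
M.~Langer and Strauss \cite[Theorem~5.1]{LS} proved the equality
\begin{equation}\label{intro}
  \lambda_n = \sup_{\cM\in\M_\gamma^+}\;
  \sup_{\substack{\cL\subset\cM \\ \dim\cL=n-1}}\;
  \inf_{\substack{x\in\cM\setminus\{0\} \\ x\perp\cL}} p(x)
\end{equation}
for norm resolvent continuous functions whose values are bounded from below, together
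with a corresponding formula for the edge of the essential spectrum.

The purpose of this note is a simpler proof of that theorem, which appears in full as
Theorem~\ref{th:main} below. The difficult half of \eqref{intro} is the inequality
`$\le$'. The proof in \cite{LS}, which is the only one known to us, builds a subspace
$\cM$ from eigenvectors and the positive spectral subspace of an operator $T(\mu)$, and
then has to show that $\cM$ is maximal. This follows from a decomposition of $\cH$ into
three summands \cite[Theorem~4.1]{LS}, which is obtained by continuation in $\lambda$,
passing the eigenvalues one after another. The continuation rests on the closedness of
certain sums of subspaces, on a locally uniform lower bound for $T(\lambda)$, and on the
continuity of spectral projections, with separate arguments for the two sides of a point
\cite[Lemmas~4.3--4.6]{LS}.

None of these steps is needed here. We start from the same spectral subspace, take
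\emph{any} maximal extension $\cM$, and bound the number of dimensions that were added.
Let $Q$ be the spectral projection of $T(\mu)$ for $(-\infty,0]$. For large $c$ the
operator $T(\lambda)-cQ$ is invertible for all $\lambda\in[\gamma,\mu]$, including the
eigenvalues of $T$, and
\[
  K(\lambda) = I+cQ\bigl(T(\lambda)-cQ\bigr)^{-1}\big|_{\ran Q}
\]
is bounded, self-adjoint and norm continuous. One has $K(\mu)\ge0$, whereas each added
dimension gives $K(\gamma)$ a non-positive min-max value. Each of these values must
vanish somewhere in $[\gamma,\mu]$, and its zeros are eigenvalues of $T$.

The general techniques behind this argument are well known. The passage from $T$ to $K$
is a form of the Birman--Schwinger principle; see \cite{Pushnitski} for its use in
spectral gaps. Eigenvalues of operator functions are located as zeros of min-max values
in \cite{BEL,EL04}, and the same is done for operators with a gap, after a reduction to a
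Schur complement, in \cite{DES,Vladimirov}. The invertibility proof uses an argument
familiar from quasi-definite block matrices; cf.\ \cite[Proposition~2.1]{VV}. Our
contribution is the observation that the single projection $Q$ yields such a reduction
on the whole interval, and that this suffices for \eqref{intro}. For the easier
inequality `$\ge$' we keep the dimension count of \cite{EL02,LS}, but replace the
estimates in \cite[Lemmas~2.6 and 2.8]{LS} by the identity \eqref{flip}. Apart from basic
functional analysis and the spectral theorem, the only result used without proof is the
classical min-max principle for a bounded operator.

The note is arranged as follows. Section~\ref{sec:inequ} contains the assumptions and the
easier inequality (Theorem~\ref{th:inequ}). In Section~\ref{sec:dim} we prove the
dimension estimate just described (Theorem~\ref{th:dim}). In Section~\ref{sec:main} the
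two are combined to give the variational principle. There we also show that eigenvalues
cannot accumulate outside the essential spectrum, and we recover the decomposition of
\cite{LS} (Proposition~\ref{pr:decomp}).

Subspaces need not be closed, and dimensions and codimensions are algebraic. The symbols
$\dotplus$ and $\oplus$ stand for direct and orthogonal sums, and $\cL_J(A)$ is the
spectral subspace of a self-adjoint operator $A$ for an interval $J$.

\section{A variational inequality}\label{sec:inequ}

In this section we describe the setting of \cite{LS} and bound the triple variation from
above. Neither semi-boundedness nor continuity of the resolvent is required for this.

The form of a self-adjoint operator $A$ is
$\fra[x,y]\defeq\langle\sgn(A)|A|^{1/2}x,|A|^{1/2}y\rangle$ with domain
$\dom(|A|^{1/2})$, and $\fra[x]\defeq\fra[x,x]$. If $x\in\dom(A)$, then
$\fra[x,y]=\langle Ax,y\rangle$. Since $\fra$ is Hermitian, it follows that
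\begin{equation}\label{flip}
  \Real\bigl\langle A(y+z),y-z\bigr\rangle = \fra[y]-\fra[z]
\end{equation}
whenever $y,z\in\dom(|A|^{1/2})$ and $y+z\in\dom(A)$.

\medskip
\noindent\textbf{Assumptions.} Throughout the note, $T$ is an operator function on an
interval $\Delta\subset\RR$ with the following three properties.
\begin{itemize}
\item[\textbf{(A1)}]
Each $T(\lambda)$ is a self-adjoint operator in $\cH$; its form is denoted by
$\frt(\lambda)$.
\item[\textbf{(A2)}]
All forms $\frt(\lambda)$ have the same domain $\cD$.
\item[\textbf{(A3)}]
For $x\in\cD\setminus\{0\}$ the function $\frt(\cdot)[x]$ is continuous. If it vanishes
at $\lambda_0$, then it is positive to the left and negative to the right of $\lambda_0$.
\end{itemize}
The following Virozub--Matsaev condition is assumed only where we say so.
\begin{itemize}
\item[\textbf{(VM$^-$)}]
The functions $\frt(\cdot)[x]$, $x\in\cD$, are differentiable, and for each compact
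interval $J\subset\Delta$ there are $\eps,\delta>0$ such that
$\frt'(\lambda)[x]\le-\delta$ whenever $\lambda\in J$, $x\in\cD$, $\|x\|=1$ and
$|\frt(\lambda)[x]|\le\eps$.
\end{itemize}

\begin{definition}
(i) A \emph{generalised Rayleigh functional} is a map
$p:\cD\setminus\{0\}\to[-\infty,\infty]$ such that, for all $\lambda\in\Delta$ and
$x\in\cD\setminus\{0\}$,
\begin{equation}\label{sign}
  \sgn\bigl(p(x)-\lambda\bigr) = \sgn\frt(\lambda)[x].
\end{equation}
In other words, $p(x)$ is the zero of $\frt(\cdot)[x]$ if there is one. Otherwise $p(x)$
lies to the right or to the left of $\Delta$ according as $\frt(\cdot)[x]$ is positive or
negative.

(ii) Let $\gamma\in\Delta$. A subspace $\cM\subset\cD$ is
$\frt(\gamma)$-\emph{non-negative} if $\frt(\gamma)[x]\ge0$ for all $x\in\cM$. The set of
those subspaces which are maximal with this property is denoted by $\M_\gamma^+$.

(iii) For $\gamma<\mu$ in $\Delta$ we count the eigenvalues in $[\gamma,\mu]$ by
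\[
  m(\gamma,\mu) \defeq \sum_{\lambda\in[\gamma,\mu]}\dim\ker T(\lambda)
  \;\in\NN_0\cup\{\infty\}.
\]
\end{definition}

We fix a generalised Rayleigh functional $p$ and use \eqref{sign} without comment. By
Zorn's lemma every $\frt(\gamma)$-non-negative subspace lies in a member of
$\M_\gamma^+$. The result of this section is a version of \cite[Theorem~2.3]{LS}.

\begin{theorem}\label{th:inequ}
Let $\gamma\in\rho(T)$ and $\mu\in\Delta$ with $\gamma<\mu$. Let $\cM\in\M_\gamma^+$, and
let $\cM_0$ be a subspace of finite codimension $d$ in $\cM$. Assume that
\begin{itemize}
\item[(i)] $m(\gamma,\mu)>d$, or
\item[(ii)] \VM{} holds and $\sess(T)\cap(\gamma,\mu)\ne\varnothing$.
\end{itemize}
Then there is a $y\in\cM_0\setminus\{0\}$ with $p(y)\le\mu$.
\end{theorem}

We need three elementary lemmas, all of which are known. The first is a standard fact
about Krein spaces \cite[\S I.1]{L82}, the second condenses
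\cite[Lemmas~2.10 and 2.11]{LS}, and the third is a variant of \cite[Lemma~2.7]{LS}.

\begin{lemma}\label{le:krein}
Let $\gamma\in\rho(T)$ and $\cN\defeq\cL_{(-\infty,0)}(T(\gamma))\cap\cD$. Then
$\cD=\cM\dotplus\cN$ for every $\cM\in\M_\gamma^+$.
\end{lemma}

\begin{proof}
We work in the Hilbert space $\cD$ with the norm
$\|x\|_\gamma\defeq\||T(\gamma)|^{1/2}x\|$. It is the orthogonal sum of
$\cD_+\defeq\cL_{(0,\infty)}(T(\gamma))\cap\cD$ and $\cN$, and
$\frt(\gamma)[x]=\|x_+\|_\gamma^2-\|x_-\|_\gamma^2$ for the corresponding components of
$x$. By maximality $\cM$ is closed. As $\|x\|_\gamma^2\le2\|x_+\|_\gamma^2$ on $\cM$, we
have $\cM\cap\cN=\{0\}$, and $\cM_+\defeq\{x_+:x\in\cM\}$ is closed. If $v\in\cD_+$ is
orthogonal to $\cM_+$, then $\cM+\CC v$ is $\frt(\gamma)$-non-negative. Hence $v\in\cM$,
so $v=v_+\in\cM_+$ and $v=0$. Thus $\cM_+=\cD_+$, which means that $\cM+\cN=\cD$.
\end{proof}

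\begin{lemma}\label{le:eigen}
Let $\tau_1<\dots<\tau_r$ be points of $\Delta$, let $\cW$ be a subspace of $\cD$, and set
$\cW'\defeq\cW+\ker T(\tau_1)+\dots+\ker T(\tau_r)$.
\begin{itemize}
\item[(i)] If $p<\tau_1$ on $\cW\setminus\{0\}$, then the sum is direct and $p\le\tau_r$
on $\cW'\setminus\{0\}$.
\item[(ii)] If $p>\tau_r$ on $\cW\setminus\{0\}$, then the sum is direct and $p\ge\tau_1$
on $\cW'\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $p=\tau_1$ on $\ker T(\tau_1)\setminus\{0\}$, the sum $\cW+\ker T(\tau_1)$ is
direct. For $w\in\cW$ and $u\in\ker T(\tau_1)$ we have
$\frt(\tau_1)[w+u]=\frt(\tau_1)[w]\le0$. So $p\le\tau_1$ on the non-zero elements of this
sum, and the step can be repeated with $\tau_2,\dots,\tau_r$. For (ii) reverse the
inequalities and begin with $\tau_r$.
\end{proof}

\begin{lemma}\label{le:VM}
Assume \VM{} and let $\gamma<\tau<\mu$ be points of $\Delta$. Then there is an $\eta>0$
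such that, for all $x\in\cD$,
\begin{align*}
  \frt(\mu)[x]\ge0 \quad&\Longrightarrow\quad \frt(\tau)[x]\ge\eta\|x\|^2, \\
  \frt(\gamma)[x]\le0 \quad&\Longrightarrow\quad \frt(\tau)[x]\le-\eta\|x\|^2.
\end{align*}
\end{lemma}

\begin{proof}
Take $\eps,\delta$ for $J=[\gamma,\mu]$ and set
$\eta\defeq\min\{\eps,\delta(\mu-\tau),\delta(\tau-\gamma)\}$. Let $\|x\|=1$ and
$f\defeq\frt(\cdot)[x]$. If $f(\mu)\ge0$, then $f\ge0$ on $[\tau,\mu]$ by (A3). We may
assume that $f(\tau)<\eps$. Then $f<\eps$ on $[\tau,\mu]$, because at a first point with
$f=\eps$ we would have $f'\ge0$. Hence $f'\le-\delta$ on $[\tau,\mu]$, and
$f(\tau)\ge\delta(\mu-\tau)$ by the mean value theorem. For the second implication apply
this argument to $\lambda\mapsto-f(-\lambda)$ on $[-\tau,-\gamma]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inequ}]
By Lemma~\ref{le:krein} the subspace $\cM_0\dotplus\cN$ has codimension $d$ in $\cD$.
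So every subspace $\cV\subset\cD$ with $\dim\cV>d$ contains a vector $y+z\ne0$ with
$y\in\cM_0$ and $z\in\cN$.

(i) Take $\cV=\ker T(\tau_1)+\dots+\ker T(\tau_r)$ with eigenvalues
$\gamma<\tau_1<\dots<\tau_r\le\mu$ of total multiplicity greater than $d$. By
Lemma~\ref{le:eigen}\,(i) with $\cW=\cN$ we have $\dim\cV>d$ and $\cV\cap\cN=\{0\}$.
Thus $y=(y+z)-z$ is a non-zero element of $\cV\dotplus\cN$, and the same lemma gives
$p(y)\le\mu$.

(ii) Let $\tau\in\sess(T)\cap(\gamma,\mu)$, let $\eta$ be as in Lemma~\ref{le:VM}, and
take the infinite-dimensional space
$\cV=\cL_{(-\eta/2,\eta/2)}(T(\tau))\subset\dom(T(\tau))$. If $\frt(\mu)[y]\ge0$, then
Lemma~\ref{le:VM}, \eqref{flip} and the parallelogram law give
\[
  \eta\bigl(\|y\|^2+\|z\|^2\bigr) \le \frt(\tau)[y]-\frt(\tau)[z]
  \le \frac\eta2\|y+z\|\,\|y-z\| \le \frac\eta2\bigl(\|y\|^2+\|z\|^2\bigr),
\]
which contradicts $y+z\ne0$. Hence $\frt(\mu)[y]<0$, i.e.\ $y\ne0$ and $p(y)<\mu$.
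\end{proof}

\section{A dimension estimate}\label{sec:dim}

In this section $T$ is \emph{norm resolvent continuous}, i.e.\
$R(\lambda)\defeq(T(\lambda)-i)^{-1}$ depends continuously on $\lambda$ in the operator
norm. We fix $\gamma<\mu$ in $\Delta$ such that
\begin{equation}\label{standing}
  \sess(T)\cap[\gamma,\mu]=\varnothing \qquad\text{and}\qquad
  T(\mu)\text{ is bounded from below},
\end{equation}
and we set
\begin{equation}\label{defPQ}
  \cP\defeq\cL_{(0,\infty)}\bigl(T(\mu)\bigr)\cap\cD, \qquad
  \cQ\defeq\cL_{(-\infty,0]}\bigl(T(\mu)\bigr).
\end{equation}
Let $Q$ be the orthogonal projection onto $\cQ$. Because $T(\mu)$ is bounded from below,
the closed subspace $\cQ$ lies in $\cD$. Hence $\cD=\cP\oplus\cQ$, and therefore
\begin{equation}\label{splitM}
  \cM=\cP\oplus(\cM\cap\cQ) \qquad\text{for every subspace $\cM$ with }
  \cP\subset\cM\subset\cD.
\end{equation}
Moreover, $p>\mu$ on $\cP\setminus\{0\}$, so that
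\begin{equation}\label{Ppos}
  \frt(\lambda)[y]>0, \qquad y\in\cP\setminus\{0\},\;\lambda\in[\gamma,\mu].
\end{equation}

\begin{theorem}\label{th:dim}
Let $T$ be norm resolvent continuous and assume \eqref{standing}. If $\cM$ is a
$\frt(\gamma)$-non-negative subspace that contains $\cP$, then $\cM\cap\cQ$ is
finite-dimensional and
\[
  \dim(\cM\cap\cQ) \le m(\gamma,\mu).
\]
\end{theorem}

We first choose the constant $c$. The operator $|T(\lambda)|^{1/2}Q$ is closed and
everywhere defined, so $\frt(\lambda)$ is a bounded form on $\cQ$ for each $\lambda$. For
fixed $z,w\in\cQ$ the function $\frt(\cdot)[z,w]$ is continuous by (A3) and polarisation,
and hence bounded on $[\gamma,\mu]$. By the uniform boundedness principle there is a
$c\ge1$ with
\begin{equation}\label{defc}
  \frt(\lambda)[z]\le(c-1)\|z\|^2, \qquad z\in\cQ,\;\lambda\in[\gamma,\mu].
\end{equation}
The next two lemmas are stated under the hypotheses of Theorem~\ref{th:dim}.

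\begin{lemma}\label{le:G}
For $\lambda\in[\gamma,\mu]$ the self-adjoint operator $G(\lambda)\defeq T(\lambda)-cQ$
is boundedly invertible, and $G(\lambda)^{-1}$ is norm continuous in $\lambda$.
\end{lemma}

\begin{proof}
Suppose that $0\in\sigma(G(\lambda))$. Then $G(\lambda)x_j\to0$ for some unit vectors
$x_j\in\dom(T(\lambda))$. Write $x_j=y_j+z_j$ with $y_j\in\cP$, $z_j\in\cQ$, and note that
$\|y_j-z_j\|=1$. By \eqref{flip}, \eqref{Ppos} and \eqref{defc},
\[
  \Real\bigl\langle G(\lambda)x_j,y_j-z_j\bigr\rangle
  = \frt(\lambda)[y_j]-\frt(\lambda)[z_j]+c\|z_j\|^2 \ge \|z_j\|^2.
\]
Hence $Qx_j=z_j\to0$, and so $T(\lambda)x_j\to0$. As $T(\lambda)$ has closed range and
finite-dimensional kernel, a subsequence of $(x_j)$ converges to a unit vector
$x\in\ker T(\lambda)$. Then $Qx=0$, so $x\in\cP$, and $\frt(\lambda)[x]=0$. This
contradicts \eqref{Ppos}.

The bounded operator $G(\lambda)R(\lambda)=I+(i-cQ)R(\lambda)$ is therefore bijective,
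and it is norm continuous in $\lambda$. Since inversion is continuous,
$G(\lambda)^{-1}=R(\lambda)\bigl(G(\lambda)R(\lambda)\bigr)^{-1}$ is norm continuous too.
\end{proof}

Consequently,
\[
  K(\lambda) \defeq \bigl(I+cQG(\lambda)^{-1}\bigr)\big|_{\cQ},
  \qquad \lambda\in[\gamma,\mu],
\]
defines a norm continuous family of bounded self-adjoint operators in $\cQ$.

\begin{lemma}\label{le:K}
The function $K$ has the following properties:
\begin{itemize}
\item[(i)] $0\notin\sess(K(\lambda))$ and $\dim\ker K(\lambda)=\dim\ker T(\lambda)$ for
all $\lambda\in[\gamma,\mu]$;
\item[(ii)] $K(\mu)\ge0$;
\item[(iii)] $\langle K(\gamma)z,z\rangle\le0$ for all $z\in\cM\cap\cQ$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The operator $K(\lambda)$ is the restriction to $\cQ$ of
$F\defeq I+cQG(\lambda)^{-1}=T(\lambda)G(\lambda)^{-1}$. For $h\in\cH$ we have
$Fh\in\cQ$ if and only if $h\in\cQ$. Hence
$\ker K(\lambda)=\ker F=G(\lambda)\ker T(\lambda)$, and
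$\ran K(\lambda)=\cQ\cap\ran T(\lambda)$ is closed.

(ii) The space $\cQ$ reduces $T(\mu)$, and $A\defeq T(\mu)|_\cQ\le0$. Thus
$K(\mu)=A(A-c)^{-1}\ge0$.

(iii) Set $x\defeq cG(\gamma)^{-1}z$ and $w\defeq K(\gamma)z=z+Qx$. Then
$T(\gamma)x=cw$ and $\langle w,x\rangle=\langle w,Qx\rangle=\|w\|^2-\langle w,z\rangle$.
The vector $x-w=(I-Q)x-z$ belongs to $\cM$ because $(I-Q)x\in\cP$. Using \eqref{defc} we
obtain
\begin{align*}
  0 \le \frt(\gamma)[x-w] &= c\langle w,x\rangle-2c\|w\|^2+\frt(\gamma)[w] \\
  &= -c\langle w,z\rangle-c\|w\|^2+\frt(\gamma)[w]
  \le -c\langle K(\gamma)z,z\rangle. \qedhere
\end{align*}
\end{proof}

Let us recall the classical min-max principle; see, e.g.\ \cite[\S4.5]{Davies}. For a
bounded self-adjoint operator $B$ in $\cQ$ and $k\in\NN$ with $k\le\dim\cQ$ set
\[
  \nu_k(B) \defeq \inf_{\substack{\cV\subset\cQ \\ \dim\cV=k}}\;
  \max_{\substack{z\in\cV \\ \|z\|=1}}\langle Bz,z\rangle.
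\]
If $B$ has at least $k$ eigenvalues below its essential spectrum, counted with
multiplicities, then $\nu_k(B)$ is the $k$th of them from below; otherwise
$\nu_k(B)=\min\sess(B)$. If $\dim\cQ=\infty$, then $\sup_k\nu_k(B)=\min\sess(B)$. It is
clear from the definition that $|\nu_k(B)-\nu_k(B')|\le\|B-B'\|$.

\begin{proof}[Proof of Theorem~\ref{th:dim}]
Let $k\in\NN$ with $k\le\dim(\cM\cap\cQ)$. The function $\nu_k(K(\cdot))$ is continuous,
and
\[
  \nu_k(K(\gamma)) \le 0 \le \nu_k(K(\mu))
\]
by Lemma~\ref{le:K}\,(ii) and (iii). Hence it has a zero in $[\gamma,\mu]$. By
Lemma~\ref{le:K}\,(i) and the min-max principle, at most $\dim\ker T(\lambda)$ of these
functions vanish at a given point $\lambda$. Summing over $\lambda$ gives
$\dim(\cM\cap\cQ)\le m(\gamma,\mu)$.

If $\cM\cap\cQ$ were infinite-dimensional, then the continuous function
$\sup_k\nu_k(K(\cdot))=\min\sess(K(\cdot))$ would have a zero for the same reason,
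contrary to Lemma~\ref{le:K}\,(i).
\end{proof}

\section{The variational principle for norm resolvent continuous operator functions}
\label{sec:main}

We can now prove \cite[Theorem~5.1]{LS}.

\begin{theorem}[M.~Langer and Strauss]\label{th:main}
Let $T$ be a norm resolvent continuous operator function on an interval
$\Delta\subset\RR$ that satisfies {\rm(A1)--(A3)} and whose values are bounded from below,
and let $p$ be a generalised Rayleigh functional for $T$. Denote by
$\beta\in\RR\cup\{\infty\}$ the right endpoint of $\Delta$, let $\gamma\in\rho(T)$ with
$\gamma<\beta$, and set
\[
  \lae \defeq \inf\Bigl(\bigl(\sess(T)\cap(\gamma,\beta)\bigr)\cup\{\beta\}\Bigr).
\]
Suppose that $\sigma(T)\cap(\gamma,\lae)$ does not accumulate at any point of
$[\gamma,\lae)$, and list its points with multiplicities as a non-decreasing sequence
$(\lambda_n)_{n=1}^N$, $N\in\NN_0\cup\{\infty\}$. Then the numbers
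\[
  s_n \defeq \sup_{\cM\in\M_\gamma^+}\;
  \sup_{\substack{\cL\subset\cM \\ \dim\cL=n-1}}\;
  \inf_{\substack{x\in\cM\setminus\{0\} \\ x\perp\cL}} p(x), \qquad n\in\NN,
\]
have the following values.
\begin{itemize}
\item[(i)] If $n\le N$, then $s_n=\lambda_n$.
\item[(ii)] If $n>N$, \VM{} holds and $\sess(T)\cap(\gamma,\beta)\ne\varnothing$, then
$s_n=\lae$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\Lambda\defeq\lambda_n$ in case (i) and $\Lambda\defeq\lae$ in case (ii). Since
$T(\lambda)R(\lambda)=I+iR(\lambda)$ is norm continuous, $\rho(T)$ is open in $\Delta$.
Hence $\Lambda>\gamma$ in both cases.

Let $\cM\in\M_\gamma^+$ and let $\cM_0$ be a subspace of codimension at most $n-1$ in
$\cM$. We apply Theorem~\ref{th:inequ} with $\mu=\lambda_n$ in case (i), and with every
$\mu\in(\lae,\beta)$ in case (ii). This shows that $\cM_0\ne\{0\}$ and that the infimum
of $p$ over $\cM_0\setminus\{0\}$ is at most $\Lambda$. The choice
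$\cM_0=\cM\cap\cL^\perp$ gives $s_n\le\Lambda$. We also see that $\dim\cM\ge n$, since
otherwise we could take $\cM_0=\{0\}$.

Now let $\mu\in(\gamma,\Lambda)$. Then \eqref{standing} holds and $m(\gamma,\mu)\le n-1$.
Define $\cP$ and $\cQ$ by \eqref{defPQ}. By \eqref{Ppos} the space $\cP$ is contained in
some $\cM\in\M_\gamma^+$, and Theorem~\ref{th:dim} yields $\dim(\cM\cap\cQ)\le n-1$. As
$\dim\cM\ge n$, there is a subspace $\cL$ of dimension $n-1$ with
$\cM\cap\cQ\subset\cL\subset\cM$. By \eqref{splitM} every $x\in\cM\setminus\{0\}$ with
$x\perp\cL$ lies in $\cP$ and so satisfies $p(x)>\mu$. Thus $s_n\ge\mu$, and letting
$\mu\nearrow\Lambda$ we obtain $s_n\ge\Lambda$.
\end{proof}

\begin{remark}
The proof in \cite{LS} also shows that both suprema are attained in case (i). To see this
here, take $\mu=\lambda_n$ and choose $\cM\in\M_\gamma^+$ containing
$\cP\oplus\ker T(\mu)$. By Theorem~\ref{th:dim} the orthogonal complement of
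$\ker T(\mu)$ in $\cM\cap\cQ$ has dimension at most
$m(\gamma,\mu)-\dim\ker T(\mu)\le n-1$. If $\cL$ contains this complement, then
$\cM\cap\cL^\perp\subset\cP\oplus\ker T(\mu)$, and $p\ge\lambda_n$ on the non-zero
elements of the latter space.
\end{remark}

We close with a by-product. Its first part shows that the non-accumulation hypothesis in
Theorem~\ref{th:main} is redundant; in \cite[Proposition~4.2]{LS} this was shown for
holomorphic families of type (B) under a stronger form of (A3). Its second part contains
\cite[Theorem~4.1]{LS}.

\begin{proposition}\label{pr:decomp}
Let $T$ be norm resolvent continuous with values that are bounded from below, and let
$\gamma<\mu$ be points of $\Delta$ with $\sess(T)\cap[\gamma,\mu]=\varnothing$. Then
$m(\gamma,\mu)<\infty$. If $\gamma\in\rho(T)$ and $\cE$ is the span of all eigenvectors
for eigenvalues in $[\gamma,\mu]$, then
\[
  \cH = \cL_{(-\infty,0)}\bigl(T(\gamma)\bigr)\dotplus\cE
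  \dotplus\cL_{(0,\infty)}\bigl(T(\mu)\bigr).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{le:eigen}\,(ii), applied to $\cW=\cP$ and to every finite set of eigenvalues in
$[\gamma,\mu]$, shows that the sum $\cM\defeq\cP+\cE$ is direct and
$\frt(\gamma)$-non-negative and that $\dim(\cM/\cP)=m(\gamma,\mu)$. By \eqref{splitM} and
Theorem~\ref{th:dim} this number is finite, and no larger subspace is
$\frt(\gamma)$-non-negative. So $\cM\in\M_\gamma^+$. If $\gamma\in\rho(T)$, then
Lemma~\ref{le:krein} gives $\cD=\cN\dotplus\cE\dotplus\cP$, where
$\cN=\cL_{(-\infty,0)}(T(\gamma))$ because $T(\gamma)$ is bounded from below. The
assertion follows since $\cD+\cL_{(0,\infty)}(T(\mu))=\cH$ and
$\cD\cap\cL_{(0,\infty)}(T(\mu))=\cP$.
\end{proof}

\end{document}
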